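\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The physical vacuum boundary determines the gas]{Determination of a compressible Euler or Euler--Poisson flow by the motion of its physical vacuum boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q31, 35R35, 35B60, 35L80, 35R30, 85A30}
\keywords{compressible Euler equations, physical vacuum, free boundary problems, gaseous stars, unique continuation, Carleman inequalities}

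\begin{document}

\begin{abstract}
At a physical vacuum boundary the compressible Euler equations degenerate, and the motion of the boundary is an output of the solution. We prove that this output, together with the vorticity and the entropy at a single time, determines the flow. Near the boundary the theorem holds for all $C^2$ solutions, in every dimension and for every $\gamma>1$, with no smallness, symmetry or analyticity. It also holds for self-gravitating stars. The whole initial state is determined if one of the two flows being compared satisfies a convexity condition along sound rays and the surface is observed long enough. The condition holds near Lane--Emden stars and near pulsating, rotating flows of arbitrary amplitude. The proof couples Carleman inequalities for a degenerate wave operator, a degenerate div--curl system and transport equations. These inequalities require only the finite order of vanishing that the boundary data provide.
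\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The compressible Euler equations and the physical vacuum boundary}
Consider an ideal gas with density $\rho$, velocity $u$, entropy $S$ and pressure $p=e^S\rho^\gamma$, $\gamma>1$. It fills a moving domain $\Omega(t)\subset\mathbb R^d$ with boundary $\Gamma(t)$, and is surrounded by vacuum. Set
\[
\kappa=\gamma-1,\qquad \alpha=\frac1\kappa,\qquad h=\frac\gamma\kappa\,p^{\kappa/\gamma},\qquad m=e^{S/\gamma},\qquad D=\partial_t+u\cdot\nabla .
\]
Then $\rho=m^{-1}(\kappa h/\gamma)^\alpha$, the sound speed is given by $c^2=\kappa mh$, and the equations of motion are
\begin{subequations}\label{euler}
\begin{alignat}{2}
Du+m\nabla h&=-\nabla G-\nabla\Phi\qquad&&\text{in }\Omega(t),\label{euler.a}\\
Dh+\kappa h\dv u&=0&&\text{in }\Omega(t),\\
Dm&=0&&\text{in }\Omega(t),\\
h=0,\quad \nabla h&\ne0&&\text{on }\Gamma(t).\label{euler.d}
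\end{alignat}
\end{subequations}
Condition \eqref{euler.d} is the \emph{physical vacuum} condition: $c^2$ is comparable to the distance to $\Gamma(t)$. Since $Dh=0$ on $\Gamma(t)$, the boundary moves with the gas.

The external potential $G\in C^2(\mathbb R^d)$ is given. The potential of self-gravitation satisfies $\Delta\Phi=b\rho$ for a constant $b$. For the Euler equations, $b=0$ and $\Phi=0$. For the Euler--Poisson equations, $b\ne0$, $d=3$, $\Omega(t)$ is bounded and $\Phi=-\frac b{4\pi}|x|^{-1}*\rho$. The case $b=0$, $\gamma=2$, $m=1$ is the shallow water system over the bottom $G$, and $\Gamma(t)$ is then the shoreline.

For $t$ in an open interval $J$, let $M$ be the space-time region occupied by the gas and $\Gamma$ its lateral boundary. We call a solution \emph{classical} if $u,h,m$ are $C^2$ on $M\cup\Gamma$ and $m>0$ there.

\subsection{The motion of the boundary as data}
The Cauchy problem assigns a moving boundary to each initial state. We ask whether this assignment can be inverted. The question is natural, because the surface is the visible part of a star and the shoreline is the most easily recorded part of a long wave. Yet the density and the sound speed both vanish there, and $\Gamma$ is characteristic for every wave family. Standard theorems on lateral Cauchy problems therefore do not apply.

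Vorticity and entropy are carried by the particles and can stay hidden below the surface. Our first theorem shows that, near $\Gamma$, they are all that can stay hidden.

\subsection{Sound rays and convex flows}
A \emph{sound ray} is a solution $(x(t),e(t))$, $|e|=1$, of
\begin{equation}\label{ray}
\dot x=u+ce,\qquad \dot e=-(I-e\otimes e)\bigl(\nabla c+e_i\nabla u_i\bigr).
\end{equation}
These curves are the null geodesics of the acoustic metric.

\begin{definition}\label{convex}
Let $I\subset J$ be a compact interval containing $t_0$. Let $\tau\in C^2(I)$ satisfy $\tau'>0$ and $\tau(t_0)=0$. A solution is \emph{convex on $I$}, with time function $\tau$ and constant $c_0>0$, if there is a $C^2$ function $f\ge0$ on $M\cap\{t\in I\}$ such that:
\begin{enumerate}
\item $Df=0$, and $\nabla f\neq0$ wherever $f>0$;
\item $f(t_0,\cdot)>0$ on a dense subset of $\Omega(t_0)$;
\item $d^2f/d\tau^2\ge c_0e^f$ along every sound ray.
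\end{enumerate}
\end{definition}

\subsection{The Main Results}
Throughout, $(u,h,m)$ and $(\tilde u,\tilde h,\tilde m)$ are classical solutions of \eqref{euler} with the same $\gamma$, $G$ and $b$.

\begin{theorem}[Local determination]\label{thm1}
Suppose that the two gas regions coincide near a point $(t_0,x_0)\in\Gamma$. Suppose also that, near $x_0$,
\[
\curl u=\curl\tilde u\ \text{ and }\ m=\tilde m\ \text{ in }\Omega(t_0),\qquad u=\tilde u\ \text{ on }\Gamma(t_0).
\]
If $b\ne0$, assume that $\nabla\Phi=\nabla\tilde\Phi$ on $\Gamma$ near $(t_0,x_0)$. Then the two solutions coincide near $(t_0,x_0)$.
\end{theorem}

We say that two solutions have the \emph{same surface motion} if $\Omega(t)=\tilde\Omega(t)$ and $u=\tilde u$ on $\Gamma(t)$ for all $t\in J$. No information about the gravitational field is needed in the next theorem.

\begin{theorem}[Global determination]\label{thm2}
Let $\Omega(t)$ be bounded. Suppose that the two solutions have the same surface motion, and the same vorticity and entropy at one time $t_0\in J$. If $b\neq0$, assume that $\Gamma(t)$ is connected and that the total masses are equal.
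\begin{enumerate}
\item[(a)] The solutions coincide in a neighborhood of all of $\Gamma$.
\item[(b)] If one of them is convex on $I$, where $\tau(I)=[-T_*,T_*]$ and $c_0T_*^2>8$, then they coincide in all of $\Omega(t_0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convex flows]\label{thm3}
Consider a classical solution whose particle paths are $x=\ell(t)O(t)y$, where $\ell>0$, $O(t)$ is a rotation, $\ell(t_0)=1$ and $O(t_0)=I$. Let $H=c^2(t_0,\cdot)$, and assume one of the following:
\begin{enumerate}
\item $\Omega(t_0)$ is bounded and convex, and $\nabla^2H<0$ on its closure;
\item $\Omega(t_0)=\{|y|<R\}$, and $H=H(r)$ is radial with $2H>rH'$ on $[0,R]$.
\end{enumerate}
Let $\tau=\int_{t_0}^t\ell^{-1-d\kappa/2}\,dt$. There is $c_0>0$, depending only on $H$, with the following property. On any compact interval, this solution and every classical solution sufficiently $C^2$-close to it are convex with time function $\tau$ and constant $c_0$.
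\end{theorem}

Here closeness refers to $C^2$ extensions across $\Gamma$. The amplitude of $\ell$ and the rate of rotation are unrestricted. The theorem covers Thacker's oscillations in a circular paraboloidal basin \cite{Th}. It also covers Lane--Emden stars, for which $H$ is radially decreasing and $\tau=t-t_0$.

\begin{corollary}[Gaseous stars]
For each Lane--Emden star of finite radius there is $T_*>0$ with the following property. Let a solution be sufficiently $C^2$-close to this star for $|t|\le T_*$. Then its state at $t=0$ is determined, among all classical solutions, by its mass, by its vorticity and entropy at $t=0$, and by its surface motion on an open interval containing $[-T_*,T_*]$.
\end{corollary}

The competing solution need not be close to equilibrium. In particular, an irrotational star with the mass, the constant entropy and the motionless surface of a Lane--Emden star on such an interval is that star at $t=0$.

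\begin{remark}
Take $d=2$, $b=0$, $G=x_2$ and $\Omega=\{x_2<0\}$. Any $u=(U(x_2),0)$, $m=m(x_2)$ and $h=\int_{x_2}^0m^{-1}$ give a steady solution. So none of the three conditions at time $t_0$ in Theorem \ref{thm1} can be dropped. Nor can the physical vacuum condition. For $d=1$, $G=0$, $m=1$ and each $a>0$,
\[
u=\frac{ax}{1+\frac12(\gamma+1)at},\qquad h=\frac\kappa4u^2
\]
solves the equations in $\{x<0\}$ for small $|t|$, with a boundary at rest.
\end{remark}

\begin{remark}
For $d=1$, $b=0$ and $m=1$, Theorem \ref{thm1} says that the boundary curve alone determines the solution near it, whatever the external force. In higher dimensions it transfers symmetries from the surface to the gas. For example, when $G=b=0$, an irrotational isentropic flow whose boundary is a hyperplane moving with normal particle velocity is one-dimensional near that boundary.
\end{remark}

\begin{remark}
These are uniqueness theorems for classical solutions. We prove no stability estimate and no new existence result, and shocks are not treated. We do not know whether convexity can be removed from Theorem \ref{thm2}(b). For linear equations with non-analytic coefficients, unique continuation can fail without pseudoconvexity \cite{AB}.
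\end{remark}

\subsection{History of prior results}
Coutand and Shkoller \cite{CS1} constructed one-dimensional solutions that are smooth up to a physical vacuum boundary. Jang and Masmoudi \cite{JM1} had obtained solutions in weighted spaces. The multi-dimensional Cauchy problem was solved in \cite{CS2,JM2}, and at low regularity by Ifrim and Tataru \cite{IT}. For self-gravitating gases see \cite{GL,LXZ}. Global expanding solutions were found in \cite{HJ,SS}, and gradient blowup at a vacuum boundary is studied in \cite{JLM}. All of these works go from the initial state to the boundary.

In the opposite direction, Rybkin, Pelinovsky and their collaborators \cite{RPP,R2,R3} recover a shallow water wave from its run-up on a plane beach or in an inclined bay. They rely on the hodograph transformation of Carrier and Greenspan \cite{CG}, which linearizes the equations in one space variable for these special bottoms.

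Linear waves on a fixed background with degenerate sound speed have recently been studied under the name of gas giant geometry. De Hoop, Ilmavirta, Kykk\"anen and Mazzeo \cite{HIKM} treat geometric inverse problems in this setting. De Hoop, Kykk\"anen and Tr\'elat \cite{HKT} prove an observability inequality from the degenerate boundary. We know of no earlier result of this kind for large multi-dimensional nonlinear flows, or for nonlinear flows with vorticity, variable entropy or self-gravitation.

Our method borrows several ideas. The general scheme is H\"ormander's \cite[Chapter 28]{Ho}. Singular Carleman weights at a degenerate boundary appear in Mazzeo \cite{Ma}. Weights whose level sets close up on the rim of a boundary patch, coupled with transport equations, were used by Holzegel and Shao \cite{HS1,HS2} for asymptotically anti-de Sitter spacetimes. Lemma \ref{transport} is the inequality of Bukhgeim and Klibanov \cite{BK}. The use of a second large parameter for coupled systems follows Eller and Isakov \cite{EI}, and $2H>rH'$ is the classical Herglotz condition.

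The new ingredients are Lemmas \ref{wave} and \ref{divcurl} and the way they are combined. The degeneracy makes certain first-order terms as strong as the principal part, and we keep these terms exactly. The inequalities then hold for weights as mild as $h^{-5/4}$. This is why $C^2$ regularity suffices, which matters for stars, whose profiles are in general not smooth at the surface.

\section{Notation and the equations for the difference}

\subsection{Notation}
The operator $D$ always refers to the first solution, and $\partial=(\partial_t,\nabla)$. Repeated indices are summed, and $|\curl w|^2=\sum_{i<j}(\partial_iw_j-\partial_jw_i)^2$. We write
\[
Xw=(h\nabla w,\sqrt h\,Dw),\qquad d\Sigma=\frac{dx\,dt}{h},\qquad L=m(\kappa h\Delta+\nabla h\cdot\nabla)-D^2 .
\]
Constants $C$, and those in $O(\cdot)$, depend on $d,\gamma,b,G$, on local $C^2$ bounds for the solutions, and on lower bounds for $m,\tilde m$ and for $|\nabla h|,|\nabla\tilde h|$ on $\Gamma$. In Section \ref{interior} they also depend on the interior point and the function $F$ under consideration.

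\subsection{The difference of two solutions}
Where the gas regions coincide, set
\[
v=u-\tilde u,\quad q=h-\tilde h,\quad \mu=m-\tilde m,\quad \theta=\Phi-\tilde\Phi,\quad Y=(\nabla\mu,\curl v).
\]
By \eqref{euler.a}, $\nabla\theta$ is $C^1$ up to $\Gamma$. Subtracting the equations gives
\begin{subequations}\label{diff}
\begin{align}
Dv+v\cdot\nabla\tilde u+m\nabla q+\mu\nabla\tilde h+\nabla\theta&=0,\label{diff.a}\\
Dq+v\cdot\nabla\tilde h+\kappa q\dv\tilde u+\kappa h\dv v&=0,\label{diff.b}\\
D\mu+v\cdot\nabla\tilde m&=0.\label{diff.c}
\end{align}
\end{subequations}

Suppose that $v$, $\mu$ and $\nabla\theta$ vanish on a portion of $\Gamma$. Since $D$ is tangent to $\Gamma$, \eqref{diff.a} shows that $\nabla q$ vanishes there too. Hence, near that portion,
\begin{equation}\label{vanish}
q=O(h^2),\qquad |\partial q|+|v|+|\mu|+|\nabla\theta|=O(h).
\end{equation}

\begin{lemma}\label{ineqs}
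Wherever \eqref{vanish} holds, and on compact subsets of $M$,
\begin{subequations}\label{ineq}
\begin{align}
|Lq|&\le C\bigl(|q|+|Dq|+h|\nabla q|+|v|+|\mu|+h|\nabla v|+h|Y|+|\nabla\theta|\bigr),\label{ineq.a}\\
|h\dv v+\alpha\nabla h\cdot v|&\le C\bigl(|q|+|Dq|+h|v|\bigr),\label{ineq.b}\\
|\Delta\theta|&\le C\bigl(h^{\alpha-1}|q|+h^\alpha|\mu|\bigr),\label{ineq.c}\\
|D\mu|\le C|v|,\qquad |DY|&\le C\bigl(|Y|+|v|+|\nabla v|+|\nabla q|\bigr).\label{ineq.d}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Inequality \eqref{ineq.b} follows from \eqref{diff.b} and $\nabla\tilde h=\nabla h+O(h)$. Since $h$ and $\tilde h$ are comparable, the mean value theorem gives \eqref{ineq.c}. For \eqref{ineq.d}, use \eqref{diff.c}, its gradient, and the curl of \eqref{diff.a}.

Finally, apply $D$ to \eqref{diff.b}. Write $D\dv v=\dv Dv+O(|\nabla v|)$, and replace $Dv$ using \eqref{diff.a}. The terms that are not already bounded by the right side of \eqref{ineq.a} are
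\[
D^2q-m\nabla\tilde h\cdot\nabla q-\kappa mh\Delta q=-Lq+m|\nabla q|^2.
\]
Since $|\nabla q|\le Ch$, this proves \eqref{ineq.a}.
\end{proof}

\section{Carleman inequalities at the vacuum boundary}\label{carleman}

\subsection{The weight}
Fix a point of $\Gamma$, which we take to be $(0,0)$. Let $y(t,x)$ be the position at time $0$ of the particle that is at $x$ at time $t$. Thus $y\in C^2$ and $Dy=0$. For small $T\in(0,1)$ define
\[
g=h(0,y),\qquad \omega=\Bigl(1-\frac{t^2+|y|^2}{T^2}\Bigr)_+^3,\qquad s=\log\frac\omega g,\qquad N=-h\nabla s.
\]
The weight $s$ peaks at $t=0$ along each particle path. More precisely,
\begin{equation}\label{peak}
t\,Ds\le-6t^2/T^2 .
\end{equation}

Given $\ep\in(0,1)$, we claim that for $s_0$ large, depending on $T$ and $\ep$,
\begin{equation}\label{small}
\sqrt h+|N-\nabla h|+|XN|+\sqrt h\,|Ds|+|X(\sqrt h\,Ds)|\le\ep\quad\text{in }\mathcal R=\{s>s_0\}.
\end{equation}
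To see this, write $s=-\log h+\log\omega+\log(h/g)$. In $\mathcal R$ we have $h\le Ce^{-s_0}\omega$, so
\[
\sqrt h\,|\partial\log\omega|+h|\partial^2\log\omega|\le C_Te^{-s_0/2}.
\]
The function $\log(h/g)$ is the integral of $-\kappa\dv u$ along particle paths. Hence it and its $D$-derivative are $C^1$ up to $\Gamma$. Since $h,g\in C^2$, it follows that $h\nabla^2\log(h/g)$ is bounded. Together with $D\log h=-\kappa\dv u$, these facts give \eqref{small}.

We call $\Theta=\Theta(s)\in C^2$ \emph{admissible} if
\[
\sigma:=\Theta'\ge\tfrac54,\qquad |\Theta''|\le\ep\sigma .
\]
In the next two lemmas $\ep$ is sufficiently small, and $C$ is independent of $T$, $\ep$ and $\Theta$.

\subsection{The degenerate wave operator}

\begin{lemma}\label{wave}
For admissible $\Theta$ and $w\in C^2_c(\mathcal R)$,
\[
\int e^{2\Theta}\bigl(\sigma^2w^2+|Xw|^2\bigr)\,d\Sigma\le C\int e^{2\Theta}\sigma^{-1}|hLw|^2\,d\Sigma .
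\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{form}
\begin{aligned}
\la w_1,w_2\ra&=\kappa mh^2\nabla w_1\cdot\nabla w_2-h\,Dw_1Dw_2,\\
\Box w&=\kappa h\dv(mh\nabla w)-h\bigl(D^2w+(\dv u)Dw\bigr).
\end{aligned}
\end{equation}
Then $\int w_2\Box w_1\,d\Sigma=-\int\la w_1,w_2\ra\,d\Sigma$. Let $Z=\la s,\cdot\ra$, so that $Z=z\cdot\nabla+z_0D$ with $z=-\kappa mhN$ and $z_0=-hDs$. For compactly supported $w$ we have $\int Zw\,d\Sigma=-\int w\,\Box s\,d\Sigma$.

Put $a=\kappa m|N|^2$, which is bounded above and below. From \eqref{small},
\begin{gather*}
\la s,s\ra=a+O(\ep),\qquad |X\la s,s\ra|+|Xa|+|\Box s|=O(\ep),\\
Zh=-ah+O(\ep h),\qquad \nabla z=-\kappa m\,N\otimes N+O(\ep),\\
|z|+|Dz|+|z_0|=O(\ep\sqrt h),\qquad \sqrt h\,|\nabla z_0|+|Dz_0|=O(\ep).
\end{gather*}
For any $W$,
\begin{align*}
2\la W,ZW\ra-Z\la W,W\ra={}&2\kappa mh^2\nabla W\cdot[\nabla,Z]W-Z(\kappa mh^2)|\nabla W|^2\\
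&-2hDW\,[D,Z]W+(Zh)(DW)^2 .
\end{align*}
The first term on the right is $-2(ZW)^2+O(\ep)|XW|^2$, and the third is $O(\ep)|XW|^2$. Therefore
\begin{equation}\label{deform}
\begin{aligned}
2\la W,ZW\ra-Z\la W,W\ra={}&2a\kappa mh^2|\nabla W|^2-ah(DW)^2\\
&-2(ZW)^2+O(\ep)|XW|^2 .
\end{aligned}
\end{equation}

Let $\nu=(\alpha-1)/2>-1/2$. Then $hLw=\Box w-2\nu Zw+O(\ep)|Xw|$. With $W=e^\Theta w$, this gives
\begin{gather*}
e^\Theta hLw=PW+O(\ep)\bigl(|XW|+\sigma|W|\bigr),\\
P=\Box-2(\sigma+\nu)Z+\sigma(\sigma+2\nu)\la s,s\ra .
\end{gather*}
We multiply $PW$ by $-2ZW+\frac32aW$ and integrate. The term $\Box W$ contributes the integral of
\[
2\la W,ZW\ra-\tfrac32a\la W,W\ra-\tfrac32W\la a,W\ra ,
\]
to which we apply \eqref{deform}. In the terms containing $WZW=\frac12Z(W^2)$ we integrate by parts, and they become $O(\ep)\sigma^2W^2$. The result is
\begin{align*}
\int PW\,\bigl(-2ZW+\tfrac32aW\bigr)d\Sigma=\int\Bigl[&(4\sigma+4\nu-2)(ZW)^2\\
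&+\tfrac a2\bigl(\kappa mh^2|\nabla W|^2+h(DW)^2\bigr)\\
&+\tfrac32a^2\sigma(\sigma+2\nu)W^2\\
&+O(\ep)\bigl(|XW|^2+\sigma^2W^2\bigr)\Bigr]d\Sigma .
\end{align*}
Since $\sigma\ge5/4$, we have $4\sigma+4\nu-2\ge4\sigma/5$ and $\sigma+2\nu\ge\sigma/5$. The Cauchy--Schwarz inequality now yields
\[
\int\bigl(\sigma(ZW)^2+|XW|^2+\sigma^2W^2\bigr)d\Sigma\le C\int\sigma^{-1}|PW|^2d\Sigma .
\]
We absorb the difference between $PW$ and $e^\Theta hLw$, and use $e^\Theta|Xw|\le|XW|+C\sigma|W|$.
\end{proof}

\subsection{The degenerate div--curl system}
Let $n$ be a $C^1$ unit vector field and $\partial_n=n\cdot\nabla$. For vector fields $V,W$ put
\[
\mathcal B(V,W)=n_i(W_i\partial_jV_j-W_j\partial_jV_i).
\]
Then
\begin{equation}\label{split}
(n\cdot W)\dv V+W_jn_i(\partial_iV_j-\partial_jV_i)=W\cdot\partial_nV+\mathcal B(V,W).
\end{equation}
If $\partial_jV_i$ is replaced by $n_jV_i$ on the left of \eqref{split}, the result is $V\cdot W$. Moreover,
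\begin{align*}
\mathcal B(V,W)-\mathcal B(W,V)&=n_i\partial_j(W_iV_j-W_jV_i),\\
\mathcal B(V,\partial_nV)+\mathcal B(\partial_nV,V)&=\partial_n\bigl(\mathcal B(V,V)\bigr)+O(|\nabla n||V||\nabla V|).
\end{align*}
Take $W=\partial_nV$, add the two identities, and integrate against a $C^1$ function $k>0$. By antisymmetry, the part of $\nabla k$ parallel to $n$ drops out of the first identity. For $V\in C_c^2$ we obtain
\begin{equation}\label{Bid}
\begin{aligned}
2\int k\,\mathcal B(V,\partial_nV)\,dx={}&-\int\dv(kn)\,\mathcal B(V,V)\,dx\\
&+O\Bigl(\int\bigl(k|\nabla n|+|\nabla k-n\,\partial_nk|\bigr)|V||\nabla V|\,dx\Bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{divcurl}
Let $0\le j\le1$ and $\alpha'\in\{0,\alpha\}$. For admissible $\Theta$ and $w\in C^1_c(\mathcal R;\mathbb R^d)$,
\begin{multline*}
\int e^{2\Theta}h^{2j}\bigl(\sigma|w|^2+\sigma^{-1}h^2|\nabla w|^2\bigr)d\Sigma\\
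\le C\int e^{2\Theta}h^{2j}\bigl(|h\dv w+\alpha'\nabla h\cdot w|^2+h^2|\curl w|^2\bigr)d\Sigma .
\end{multline*}
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. Write $N=\varrho n$ with $|n|=1$. By \eqref{small}, $\nabla h=\varrho n+O(\ep)$ and $h|\nabla n|+h|\nabla\varrho|=O(\ep)$. Set
\[
V=e^\Theta h^jw,\qquad E=e^\Theta h^j\bigl(|h\dv w+\alpha'\nabla h\cdot w|+h|\curl w|\bigr).
\]
Then
\begin{equation}\label{conj}
e^\Theta h^{j+1}\partial_lw_i=h\partial_lV_i+(\sigma-j)\varrho\,n_lV_i+O(\ep)|V| .
\end{equation}
By \eqref{split}, for every $W$,
\[
hW\cdot\partial_nV+h\mathcal B(V,W)+(\sigma-j)\varrho\,V\cdot W+\alpha'\varrho\,(n\cdot V)(n\cdot W)\le C(E+\ep|V|)|W| .
\]
Choose $W=h\partial_nV+\frac12\varrho V$ and integrate against $d\Sigma$.

Every term of the form $V\cdot\partial_nV$ or $(n\cdot V)(n\cdot\partial_nV)$ is integrated by parts and becomes $O(\ep)\int\sigma|V|^2d\Sigma$. For the second term on the left we use \eqref{Bid} with $k=h$. Since $\dv(hn)=\varrho+O(\ep)$, the two multiples of $\mathcal B(V,V)$ cancel, leaving $O(\ep)\int|V|\,h|\nabla V|\,d\Sigma$. The remaining terms on the left have the integrand
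\[
h^2|\partial_nV|^2+\tfrac12(\sigma-j)\varrho^2|V|^2+\tfrac12\alpha'\varrho^2(n\cdot V)^2 .
\]
Since $\sigma-j\ge\sigma/5$, it follows that
\begin{equation}\label{dc1}
\int\sigma|V|^2d\Sigma\le C\int E^2d\Sigma+C\ep\int\sigma^{-1}h^2|\nabla V|^2d\Sigma .
\end{equation}

Integration by parts also gives
\[
\int k|\nabla V|^2dx=\int k\bigl(|\dv V|^2+|\curl V|^2\bigr)dx+O\Bigl(\int|\nabla k||V||\nabla V|dx\Bigr).
\]
Take $k=h/\sigma$, for which $|\nabla k|\le C/\sigma$. With \eqref{conj} we find
\[
\int\sigma^{-1}h^2|\nabla V|^2d\Sigma\le C\int(E^2+\sigma|V|^2)\,d\Sigma .
\]
Combine this with \eqref{dc1} and return to $w$ by \eqref{conj}.
\end{proof}

\begin{remark}\label{extend}
Suppose that $e^\Theta=O(h^{-5/4})$. Then both lemmas extend to functions that vanish for $s\le s_0+1$ but whose support reaches $\Gamma$. It suffices that $|w|+|Xw|=O(h^{3/2})$ in Lemma \ref{wave}, and that $h^j|w|=O(h^{3/2})$ in Lemma \ref{divcurl}. Indeed, multiply $w$ by a cutoff function of $h/\eta$. The commutator terms are supported where $h\sim\eta$, and contribute $O(\eta^{3-5/2})$. Now let $\eta\to0$ and use Fatou's lemma.
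\end{remark}

\subsection{Transport}

\begin{lemma}\label{transport}
Let $k>0$ and $\sigma>0$ satisfy $k'\le-c_1(t-t_1)\sigma k$ on $[t_1,t_2]$. If $w\in C^1$ and $w(t_1)=0$, then
\[
\int_{t_1}^{t_2}\sigma k|w|^2dt\le c_1^{-1}\int_{t_1}^{t_2}k|w'|^2dt .
\]
\end{lemma}

\begin{proof}
Let $A(t)=\int_{t_1}^t|w'|^2$. Then $|w|^2\le(t-t_1)A$, so the left side is at most $-c_1^{-1}\int k'A\le c_1^{-1}\int kA'$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Continuation for a uniform time}
In the next statement, it is important that $T$ does not depend on the thickness of the layer in which vorticity and entropy are known.

\begin{proposition}\label{collar}
Let $\Xi\subset\Gamma$ be compact. Suppose that near $\Xi$ the gas regions coincide and $v=\nabla\theta=0$ on $\Gamma$. There is $T>0$ with the following property. Let $(t_1,x_1)\in\Xi$, and suppose that at time $t_1$ both $\mu$ and $\curl v$ vanish in some neighborhood of $\Gamma(t_1)\cap\{|x-x_1|\le2T\}$. Then $v,q,\mu,\nabla\theta$ vanish near the part $|t-t_1|<T$ of the particle path through $(t_1,x_1)$.
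\end{proposition}

\begin{proof}
Translate $(t_1,x_1)$ to the origin and use the notation of Section \ref{carleman}. By \eqref{diff.c}, $\mu=0$ on the part of $\Gamma$ where $|y|\le2T$ and $|t|\le T$. For $s_0$ large, \eqref{vanish} therefore holds in $\mathcal R$, and $\mu$ and $Y$ vanish on $\mathcal R\cap\{t=0\}$.

For $\Lambda>1$ define $\Theta$ by
\[
\Theta'(s)=\sigma(s)=\tfrac54+\Lambda e^{-\ep(s-s_0)},\qquad \Theta(s_0+2)=0 .
\]
This weight is admissible, and $e^\Theta\le C_\Lambda h^{-5/4}$. It satisfies $\Theta\le0$ for $s\le s_0+2$. For small $\ep$ it satisfies $\Theta\ge\Lambda/2$ for $s\ge s_0+3$.

Let $\|w\|^2=\int_{s>s_0+2}e^{2\Theta}|w|^2d\Sigma$, and set
\begin{alignat*}{2}
\mathcal Q&=\|q\|^2+\|Xq\|^2,&\qquad \mathcal V&=\|h^{1/2}v\|^2+\|\sigma^{-1/2}h^{3/2}\nabla v\|^2,\\
\mathcal G&=\|h\nabla\theta\|^2,&\mathcal Y&=\|h^{1/2}\mu\|^2+\|h^{3/2}Y\|^2 .
\end{alignat*}
All four quantities are finite by \eqref{vanish}.

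Let $\chi(s)$ be smooth, equal to $0$ for $s\le s_0+1$ and to $1$ for $s\ge s_0+2$. By Remark \ref{extend}, we may apply
\begin{itemize}
\item Lemma \ref{wave} to $\chi q$;
\item Lemma \ref{divcurl}, with $j=\frac12$ and $\alpha'=\alpha$, to $\chi v$;
\item Lemma \ref{divcurl}, with $j=1$ and $\alpha'=0$, to $\chi\nabla\theta$.
\end{itemize}
By \eqref{small}, the commutators with $\chi$ are $O(|q|+|Xq|)$, $O(|v|)$ and $O(|\nabla\theta|)$, respectively. On $\{s\le s_0+2\}$ we have $e^\Theta\le1$, and all integrands are $O(h)$, which is integrable against $d\Sigma$. This layer therefore contributes at most a constant $C_*$ that is independent of $\Lambda$. Using \eqref{ineq.a}--\eqref{ineq.c} and $\sqrt h\le\ep$, we obtain
\begin{equation}\label{three}
\begin{aligned}
\mathcal Q&\le C\ep^2(\mathcal Q+\mathcal V+\mathcal Y)+C\mathcal G+C_*,\\
\mathcal V&\le C(\mathcal Q+\mathcal Y)+C\ep^2\mathcal V+C_*,\\
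\mathcal G&\le C\ep^2(\mathcal Q+\mathcal Y)+C_* .
\end{aligned}
\end{equation}

Each particle path meets $\{s>s_0+2\}$ in a time interval centered at $0$. Along it, $h$ and the Jacobian of the flow vary by bounded factors. Take $k=e^{2\Theta}/\sigma$. Since $\Theta''\le0$, \eqref{peak} gives $t\,Dk\le-12\,t^2T^{-2}\sigma k$. We apply Lemma \ref{transport}, forward and backward in time, to $\mu$ and to $Y$. By \eqref{ineq.d},
\begin{equation}\label{four}
\mathcal Y\le CT^2\bigl(\|\sigma^{-1/2}h^{1/2}D\mu\|^2+\|\sigma^{-1/2}h^{3/2}DY\|^2\bigr)\le CT^2(\mathcal Q+\mathcal V+\mathcal Y).
\end{equation}

The constant $C$ is independent of $T,\ep,s_0,\Lambda$, and is uniform on $\Xi$. We fix $T$ small, then $\ep$ small, then $s_0$ large. Inequalities \eqref{three} and \eqref{four} give $\mathcal Q+\mathcal V+\mathcal G+\mathcal Y\le CC_*$ for all $\Lambda$. Letting $\Lambda\to\infty$ shows that $q,v,\mu,\nabla\theta$ vanish on $\{s>s_0+3\}$. This set contains a neighborhood in $M$ of every point of $\Gamma$ at which $\omega>0$.
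\end{proof}

\subsection{Conclusion of the proof}
Both velocities have the normal speed of $\Gamma(t)$ as their normal component, so $v$ is tangent to $\Gamma(t)$. The vectors $\nabla q$ and $\nabla\tilde h$ are normal to $\Gamma(t)$, and $\nabla\theta=0$ there. Multiplying \eqref{diff.a} by $v$ gives $|D|v|^2|\le C|v|^2$ on $\Gamma$. Hence $v=0$ on $\Gamma$ near $(t_0,x_0)$. Now apply Proposition \ref{collar} with $\Xi=\{(t_0,x_0)\}$, decreasing $T$ if necessary. \qed

\section{Proof of Theorem \ref{thm2}}\label{interior}

\subsection{A neighborhood of the boundary}
We first show that $\nabla\theta=0$ on $\Gamma$ when $b\ne0$. Since $v=0$ on $\Gamma$, \eqref{diff.a} shows that $\nabla\theta$ is normal to $\Gamma(t)$. So $\theta(t,\cdot)$ equals a constant $\theta_0(t)$ on the connected surface $\Gamma(t)$. Outside the gas, $\theta$ is harmonic and decays. Its flux through $\Gamma(t)$ is zero, because the masses agree. Green's identity gives
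\[
\int_{\mathbb R^3\setminus\Omega(t)}|\nabla\theta|^2dx=-\theta_0(t)\int_{\Gamma(t)}\partial_n\theta=0,
\]
where $n$ is the outer normal. Since $\theta(t,\cdot)\in C^1(\mathbb R^3)$, the claim follows.

Let $\Xi$ be the part of $\Gamma$ over a compact interval containing $t_0$, and let $T$ be given by Proposition \ref{collar}. If vorticity and entropy agree near $\Gamma(t_1)$, then the solutions agree near $\Gamma(t)$ for $|t-t_1|<T$. In particular their vorticity and entropy agree there. Starting from $t_0$, finitely many steps cover the interval. This proves (a).

\subsection{Continuation across an interior hypersurface}

\begin{lemma}\label{cross}
Let $\mu$ and $\curl v$ vanish at time $t_0$. Let $F$ be $C^2$ near a point $p_*\in M$, and assume that:
\begin{enumerate}
\item $\nabla F(p_*)\ne0$;
\item at $p_*$, $\ddot F>0$ along every sound ray for which $\dot F=0$;
\item $(t-t_0)DF\le-c_1(t-t_0)^2$ near $p_*$, for some $c_1>0$.
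\end{enumerate}
If $v,q,\mu,\nabla\theta$ vanish near $p_*$ on $\{F>F(p_*)\}$, then they vanish near $p_*$.
\end{lemma}

\begin{proof}
Let $y$ be the Lagrangian label, and let $(t_*,y_*)$ be the values of $(t,y)$ at $p_*$. Subtract from $F$ a small multiple of $|y-y_*|^2+(t-t_*)^2$. This preserves (1)--(3), with a smaller $c_1$. Now, near $p_*$, the support of the difference meets $\{F\ge F(p_*)\}$ only at $p_*$.

Let
\[
\varphi=\Lambda e^{\lambda F},\qquad \sigma=\lambda\varphi,\qquad \sigma_0=\sigma(p_*),
\]
and write $\|w\|^2=\int e^{2\varphi}|w|^2dx\,dt$. We work in a small ball $\mathcal U$ about $p_*$ on which $|F-F(p_*)|\le1/\lambda$, so that $\sigma$ is comparable to $\sigma_0$. We first take $\lambda$ large, and then $\Lambda$ large depending on $\lambda$. We claim that, for functions and vector fields compactly supported in $\mathcal U$,
\begin{subequations}\label{int}
\begin{align}
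\sigma_0\|\partial w\|^2+\sigma_0^3\|w\|^2&\le C\|Lw\|^2,\label{int.a}\\
\sigma_0\|w\|^2+\sigma_0^{-1}\|\nabla w\|^2&\le C\lambda^{-1}\bigl(\|\dv w\|^2+\|\curl w\|^2\bigr),\label{int.b}\\
\sigma_0\|w\|^2&\le C\|Dw\|^2\qquad\text{if } w|_{t=t_0}=0,\label{int.c}
\end{align}
\end{subequations}
with $C$ independent of $\lambda$ and $\Lambda$.

\smallskip\emph{Proof of \eqref{int.a}.} We use \eqref{form}. Let $Z=\la F,\cdot\ra$, and define a quadratic form $Q$ by
\[
Q(\partial W)=\la W,ZW\ra-\tfrac12Z\la W,W\ra .
\]
This is the Hessian of $F$ in the Lorentzian metric dual to $\la\cdot,\cdot\ra$, whose null geodesics are the sound rays. By (2), $Q>0$ at $p_*$ on nonzero null covectors with $ZW=0$. Hence $Q+\lambda_0(ZW)^2$ is positive on the whole null cone for some $\lambda_0$.

Finsler's lemma \cite{Fi} states that a quadratic form which is positive on the nonzero null vectors of a second form becomes positive definite after subtracting a suitable multiple of the second. So there are $\beta\in\mathbb R$ and $c_2>0$ such that, near $p_*$ and for all large $\lambda$,
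\begin{equation}\label{pos}
\begin{aligned}
Q(\partial W)+\lambda(ZW)^2-\beta\la W,W\ra&\ge c_2|\partial W|^2,\\
Q(\partial F)+\lambda\la F,F\ra^2+\beta\la F,F\ra&\ge c_2 .
\end{aligned}
\end{equation}
The second line is clear if $\la F,F\ra\ne0$ at $p_*$. Otherwise $\partial F$ is itself a null covector with $ZF=0$, and so $Q(\partial F)>0$.

Put $W=e^\varphi w$ and $\zeta=\sigma\bigl(2\beta-\Box F(p_*)-\lambda\la F,F\ra\bigr)$. Then $\Box\varphi+\zeta=\sigma(2\beta+o(1))$ as $\mathcal U$ shrinks, and
\begin{gather*}
e^\varphi\Box w=A_1+A_2-(\Box\varphi+\zeta)W,\\
A_1=\Box W+\sigma^2\la F,F\ra W,\qquad A_2=-2\sigma ZW+\zeta W .
\end{gather*}
Integration by parts gives
\begin{align*}
\int A_1A_2\,d\Sigma=\int\Bigl[&2\sigma\bigl(Q(\partial W)+\lambda(ZW)^2\bigr)-(\Box\varphi+\zeta)\la W,W\ra-W\la\zeta,W\ra\\
&+\Bigl(2\sigma^3\bigl(Q(\partial F)+\lambda\la F,F\ra^2\bigr)+(\Box\varphi+\zeta)\sigma^2\la F,F\ra\Bigr)W^2\Bigr]d\Sigma .
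\end{align*}
We have $|\partial\zeta|\le C_\lambda\sigma$. By \eqref{pos}, for large $\Lambda$ the right side is at least $c_2\int(\sigma|\partial W|^2+\sigma^3W^2)\,d\Sigma$. The left side is at most $\frac12\int(A_1+A_2)^2d\Sigma$. Since $\Box-hL$ is of first order, \eqref{int.a} follows.

\smallskip\emph{Proof of \eqref{int.b}.} Let $n=-\nabla F/|\nabla F|$, $V=e^\varphi w$ and $E=e^\varphi(|\dv w|+|\curl w|)$. By \eqref{split} with $W=\partial_nV$,
\[
|\partial_nV|^2+\mathcal B(V,\partial_nV)+\sigma|\nabla F|\,V\cdot\partial_nV\le CE|\partial_nV| .
\]
The integral of the third term is $\frac12\int\sigma(\lambda|\nabla F|^2+\Delta F)|V|^2$. By \eqref{Bid} with $k=1$, that of the second is $O(\int|V||\nabla V|)$. Also
\[
\int|\nabla V|^2=\int\bigl(|\dv V|^2+|\curl V|^2\bigr)\le C\int\bigl(E^2+\sigma_0^2|V|^2\bigr).
\]
For large $\lambda$ these give $\lambda\sigma_0\int|V|^2\le C\int E^2$. Inequality \eqref{int.b} follows once $\sigma_0\ge\lambda$.

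\smallskip\emph{Proof of \eqref{int.c}.} Apply Lemma \ref{transport} along particle paths with $k=e^{2\varphi}$, using (3). If $t_*=t_0$, start at $t_1=t_0$ and integrate in both time directions. If $t_*>t_0$, then $DF$ is bounded above by a negative constant near $p_*$, and we start at a time $t_1$ just before $\mathcal U$. The case $t_*<t_0$ is symmetric.

\smallskip\emph{Conclusion.} Let $\chi\in C_c^\infty(\mathcal U)$ equal $1$ near $p_*$. Apply \eqref{int.a} to $\chi q$, \eqref{int.b} to $\chi v$ and $\chi\nabla\theta$, and \eqref{int.c} to $\chi\mu$ and $\chi Y$. Set
\begin{align*}
\mathcal A&=\|\chi q\|^2+\|\chi\partial q\|^2+\|\chi\mu\|^2+\|\chi Y\|^2,\\
\mathcal E&=\sigma_0\bigl(\|\chi v\|^2+\|\chi\nabla\theta\|^2\bigr)+\sigma_0^{-1}\|\chi\nabla v\|^2 .
\end{align*}
For some $\delta>0$, all terms involving $\partial\chi$ are supported in $\{F\le F(p_*)-2\delta\}$. They are thus bounded by
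\[
\mathcal N=C_\lambda\exp\bigl(2\Lambda e^{\lambda(F(p_*)-2\delta)}\bigr).
\]
Lemma \ref{ineqs} gives
\[
\mathcal A\le C\sigma_0^{-1}\mathcal A+C\mathcal E+C\mathcal N,\qquad \mathcal E\le C\lambda^{-1}(\mathcal A+\mathcal E)+C\mathcal N .
\]
Fix $\lambda$ large. Then $\mathcal A+\mathcal E\le C\mathcal N$ for all large $\Lambda$. Letting $\Lambda\to\infty$, we find that $v,q,\mu,\nabla\theta$ vanish where $\chi=1$ and $F>F(p_*)-\delta$.
\end{proof}

\subsection{Proof of part (b)}
We may assume that the first solution is the convex one. For $|\tau|<T_*$ set
\[
F=f+\log\omega_*,\qquad \omega_*=(1-\tau^2/T_*^2)^2 .
\]
Then $(\log\omega_*)''\ge-8/(T_*^2\omega_*)$. Wherever $F>0$ we have $f>0$ and $1/\omega_*<e^f$. At such points $\nabla F\ne0$, and along every sound ray
\[
\frac{d^2F}{d\tau^2}\ge\bigl(c_0-8T_*^{-2}\bigr)e^f>0 .
\]
This implies hypothesis (2) of Lemma \ref{cross}, since the sign of the second derivative at a critical point does not depend on the parametrization. Hypothesis (3) holds because $Df=0$.

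Let $K$ be the support of $(v,q,\mu,\nabla\theta)$ in $\{t\in I\}$. By part (a), $K$ is a compact subset of $M$. On $K$, $F\to-\infty$ as $|\tau|\to T_*$. If $F$ were positive somewhere on $K$, it would attain its maximum over $K$ at a point $p_*$ with $|\tau|<T_*$. Lemma \ref{cross} would then give $p_*\notin K$, a contradiction.

Thus $K\subset\{F\le0\}$. At time $t_0$ we have $F=f$, which is positive on a dense set. By continuity the solutions coincide in $\Omega(t_0)$. \qed

\section{Proof of Theorem \ref{thm3}}

\subsection{Reduction to a gas at rest}
Along the given flow, $\dv u=d\dot\ell/\ell$, so $c^2=\ell^{-d\kappa}H(y)$. Let $c_*=\sqrt H$, and measure the direction $e$ in the rotating frame. Equations \eqref{ray} become
\[
\frac{dy}{d\tau}=c_*e,\qquad \frac{de}{d\tau}=-(I-e\otimes e)\nabla c_* .
\]
We shall construct $f_*(y)=k(y)-\log H(y)$ with $k\in C^2$ up to the boundary. Its only critical point will be a nondegenerate minimum, with value $0$, and it will satisfy $H\,d^2f_*/d\tau^2\ge c_3>0$. Since $He^{f_*}=e^k$ is bounded, this gives convexity with a constant $2c_0$ that depends only on $H$.

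In case (1), take $f_*=\log(\max H/H)$. Then $df_*/d\tau=-2e\cdot\nabla c_*$, and
\[
H\,\frac{d^2f_*}{d\tau^2}=\tfrac12|\nabla H|^2-H\,\nabla^2H(e,e)\ge c_3 .
\]

In case (2), take $f_*(r)=\int_0^r r'\beta(r')H(r')^{-1}dr'$, with $\beta>0$ to be chosen. Then $df_*/d\tau=\beta\,(y\cdot e)/c_*$, and
\begin{equation}\label{herglotz}
H\,\frac{d^2f_*}{d\tau^2}=\beta\bigl(H-\tfrac12rH'\bigr)+H\beta'\,\frac{(y\cdot e)^2}{r}.
\end{equation}
Near $r=R$, the function $\beta_1=-H'/r$ is $C^1$ and is bounded below by a constant $\beta_0>0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ for $r\le R-\eta$ and to $1$ for $r\ge R-\eta/2$. Set $\beta=(1-\chi)\beta_0+\chi\beta_1$.

Then $\beta\ge\beta_0$, and $\beta'\ge-C$ with $C$ independent of $\eta$. Moreover $\beta'=0$ unless $H=O(\eta)$. For small $\eta$, the right side of \eqref{herglotz} is therefore bounded below by a positive constant. Near $r=R$ the sum $f_*+\log H$ is constant, as required.

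\subsection{Nearby solutions}
Extend $k$ to a $C^2$ function on $\mathbb R^d$. Consider a nearby solution, and let $y(t,x)$ be its Lagrangian label at time $t_0$. Set
\[
g=c^2(t_0,y),\qquad f=k(y)-\log g-f_0,
\]
where the constant $f_0$ is chosen so that $\min f=0$. Then $Df=0$. The functions $y$ and $g$ are $C^2$-close to their unperturbed values, and $f_0$ is small. The ratio $c^2/g$ is the exponential of the integral of $-\kappa\dv u$ along particle paths, so it is uniformly close to its unperturbed value.

It follows that $c^2\nabla f$, $c^4\nabla^2f$ and $c^2e^f$ are bounded up to $\Gamma$ and uniformly close to their unperturbed values. In particular, $f(t,\cdot)$ still has exactly one critical point, its minimum. Along a ray, $\dot f=c\,e\cdot\nabla f$ and
\[
c^2\ddot f=c^4\nabla^2f(e,e)+\bigl(\dot c\,e+c\,\dot e-c\,(e\cdot\nabla)u\bigr)\cdot c^2\nabla f .
\]
By \eqref{ray} and $Dc=-\frac\kappa2c\dv u$, both $\dot c$ and $c\,\dot e$ are polynomials in $e$, $c$, $\nabla c^2$ and $\nabla u$. Hence $c^2\,d^2f/d\tau^2$ is uniformly close to its unperturbed value. That value is at least $2c_0c^2e^f$, and $c^2e^f$ is bounded below by a positive constant. So the perturbed solution satisfies $d^2f/d\tau^2\ge c_0e^f$. \qed

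\end{document}
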